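\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Floc}{\mathcal{F}_{\mathrm{loc}}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{c}}(X)}
\newcommand{\dint}{d_{\mathrm{int}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VD}{\mathrm{VD}}
\newcommand{\PI}{\mathrm{PI}(\Psi)}
\newcommand{\CS}{\mathrm{CS}(\Psi)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Singularity and absolute continuity of energy measures]
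{A short proof of the singularity and absolute continuity of energy measures
for symmetric diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kajino and Murugan proved that the energy measures of a symmetric diffusion are
singular with respect to the symmetric measure under sub-Gaussian heat kernel
estimates, and have the same common null sets as that measure under Gaussian ones.
We give a short proof of their theorem in its full generality, including its
assertions on the scale function and the intrinsic metric. Both halves come from one
estimate for discrete convolutions. The proof uses no harmonic functions, no
differentiation of measures, no blow-up and no change of metric.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Brownian motion on the Sierpi\'nski gasket \cite{BP}, on Sierpi\'nski carpets
\cite{BB} and on many other fractals needs a time of order $r^{\beta}$, with
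$\beta>2$, to leave a ball of radius $r$. More precisely, its transition density with
respect to the symmetric measure $m$ has upper and lower bounds of the form
\begin{equation}\label{e:hke}
\frac{c_1}{m(B(x,t^{1/\beta}))}
\exp\biggl(-c_2\Bigl(\frac{d(x,y)^{\beta}}{t}\Bigr)^{\frac{1}{\beta-1}}\biggr).
\end{equation}
These bounds are called \textbf{sub-Gaussian} if $\beta>2$ and \textbf{Gaussian} if
$\beta=2$.

The two regimes can be told apart by the \textbf{energy measures} $\Gamma(f,f)$ of
the Dirichlet form, which take the place of $|\nabla f|^2\,dm$. Kusuoka \cite{Kus}
found that on the gasket they are singular with respect to $m$. Ben-Bassat,
Strichartz and Teplyaev \cite{BST} and Hino \cite{Hin05} extended this to large
classes of self-similar sets, and Barlow \cite{Bar} conjectured that the bounds
\eqref{e:hke} with $\beta>2$ are enough. Kajino and Murugan \cite[Theorem 2.13]{KM}
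proved the conjecture. They also showed that for $\beta=2$ the null sets of $m$ are
exactly the common null sets of the energy measures. Their theorem, restated below as
Theorem \ref{t:main}, allows a general scale function $\Psi(r)$ in place of $r^\beta$.

The proof of singularity in \cite{KM} first makes the metric geodesic and reduces the
problem to harmonic functions by a piecewise harmonic approximation. At a Lebesgue
point of the energy measure it then plays a chained Poincar\'e inequality against a
reverse Poincar\'e inequality. The Gaussian case needs separate constructions and
results from \cite{Mur,Stu95}. Yang \cite{Yan} carried this method over to
$p$-energies. The work closest to ours is that of Anttila and Eriksson-Bique
\cite[Proposition 5.1]{AE}, who prove singularity for $p$-energies by a blow-up at a
density point. Their framework is built on the Poincar\'e inequality, a capacity upper
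bound, and the lower semicontinuity of energy measures on Borel sets, which is an
axiom of \cite{EM}.

We use these three ingredients as well, but we never localize at a point. We bound
$\Gamma(f,f)(K)$ by a sum, over a net of mesh $r$, of squared oscillations of averages
of $f$ (Proposition \ref{p:key}). If $K$ is a compact set on which
$\Gamma(f,f)\leq Lm$, then the rest of $\Gamma(f,f)$, singular part included, enters
this sum only through its mass in a shrinking neighbourhood of $K$. That mass tends to
zero because $K$ is compact, and singularity follows. In the Gaussian case the same
bound, used with Lipschitz cutoff functions, gives absolute continuity at once.

Most of the individual steps have precedents. Discrete convolutions are a standard
tool, used in this context in \cite{KST,KM,Mur,MS}, and Proposition \ref{p:key} is a
version for Borel sets of the comparison of energy measures with Korevaar--Schoen
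energies found in \cite{MS,Shi}. Chaining the Poincar\'e inequality from scale
$r/\lambda$ to scale $r$ is the idea of \cite[Proposition 3.5]{KM}. In the Gaussian
case, the idea of testing the Poincar\'e inequality on distance functions is from
\cite{Mur} and \cite[Proposition 4.7]{KM}, the telescoping argument is classical
\cite{HK}, and the geodesic property of the intrinsic metric is due to Sturm
\cite{Stu95}. We prove everything we need from these sources. What we quote is the
basic calculus of energy measures listed in Subsection \ref{ss:mmd}, together with
textbook facts on measures, Hilbert spaces and metric spaces.

Section \ref{s:frame} contains the definitions and the statement of the theorem.
Section \ref{s:conv} establishes the estimate for discrete convolutions. Singularity
is deduced in Section \ref{s:sing} and absolute continuity in Section \ref{s:ac}.

\begin{notation}
We write $B(x,r)$ for the open ball, $V(x,r):=m(B(x,r))$, and
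$\bar f_r(x):=V(x,r)^{-1}\int_{B(x,r)}f\,dm$. For $K\subset X$ we put
$K_r:=\bigcup_{x\in K}B(x,r)$. The letter $C$ stands for a constant that depends only
on the constants in the hypotheses and may change from line to line. A constant
$C_\kappa$ or $C_\lambda$ may also depend on its subscript.
\end{notation}

\section{Framework and the main result}\label{s:frame}

\subsection{Dirichlet spaces and energy measures}\label{ss:mmd}

Let $(X,d)$ be a complete, locally compact, separable metric space with at least two
points. Let $m$ be a Radon measure on $X$ with full support, and let $(\cE,\cF)$ be a
strongly local, regular symmetric Dirichlet form on $L^2(X,m)$; see \cite{FOT}.
Following \cite{KM}, we call $(X,d,m,\cE,\cF)$ an \emph{MMD space}. Elements of $\cF$
are taken in Borel quasi-continuous versions. Regularity says in particular that
$\cF\cap\Cc$ is dense in the Hilbert space $\cF$. It also provides, for $K$ compact and
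$U\supset K$ open, a function in $\cF\cap\Cc$ equal to $1$ on $K$ and supported in $U$.

For bounded $f\in\cF$, the \textbf{energy measure} $\Gamma(f,f)$ is determined by
\[
\int_X g\,d\Gamma(f,f)=\cE(f,fg)-\tfrac12\cE(f^2,g),\qquad g\in\cF\cap\Cc .
\]
It is extended to all $f\in\cF$ by truncation, and $\Gamma(f,g)$ is obtained by
polarization. We abbreviate $\Gamma(f):=\Gamma(f,f)$ and $\cE(f):=\cE(f,f)$. The space
$\Floc$ consists of the functions that agree a.e.\ with some element of $\cF$ on each
relatively compact open set. A bounded element of $\Floc$ with compact support lies in
$\cF$, because $\cF\cap L^\infty$ is an algebra. We use the following standard facts;
see \cite[Section 3.2]{FOT} for the first three and \cite[Section 4.1]{Stu94} for the
last.

\begin{itemize}
\item[(E1)] $\Gamma$ is symmetric and bilinear, and $\Gamma(f)$ is a positive measure
of total mass $\cE(f)$ that charges no set of zero capacity. For bounded Borel
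functions $a,b$ we have $2ab\,d\Gamma(f,g)\leq a^2\,d\Gamma(f)+b^2\,d\Gamma(g)$.
\item[(E2)] (Locality) If $f$ is a.e.\ constant on an open set $U$, then
$\Gamma(f)(U)=0$. In particular $\Gamma(f)$ is well defined for $f\in\Floc$.
\item[(E3)] (Chain rule) Let $\mathbf f=(f_1,\dots,f_n)$ with
$f_i\in\cF\cap L^\infty$, and let $\Phi\in C^1(\mathbb R^n)$ with $\Phi(0)=0$. Then
$\Phi(\mathbf f)\in\cF$ and
$d\Gamma(\Phi(\mathbf f))=\sum_{i,j}\partial_i\Phi(\mathbf f)\,
\partial_j\Phi(\mathbf f)\,d\Gamma(f_i,f_j)$.
\item[(E4)] (Truncation) If $f,g\in\Floc$ are continuous, then $f\vee g\in\Floc$ and
$d\Gamma(f\vee g)=\one_{\{f>g\}}\,d\Gamma(f)+\one_{\{f\leq g\}}\,d\Gamma(g)$.
\end{itemize}

\subsection{Volume doubling and functional inequalities}

Fix a homeomorphism $\Psi$ of $[0,\infty)$ and constants $1<\beta_0\leq\beta_1$ and
$C_\Psi\geq1$ such that
\begin{equation}\label{e:psi}
C_\Psi^{-1}(R/r)^{\beta_0}\leq\Psi(R)/\Psi(r)\leq C_\Psi(R/r)^{\beta_1},
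\qquad 0<r\leq R.
\end{equation}

\begin{definition}
In the following conditions, $x\in X$ and $r,R>0$ are arbitrary, and the constants do
not depend on them.
\begin{itemize}
\item[(a)] \textbf{Volume doubling} $\VD$: $V(x,2r)\leq C_DV(x,r)$.
\item[(b)] \textbf{Poincar\'e inequality} $\PI$: for some $A\geq1$ and all $f\in\cF$,
\[
\int_{B(x,r)}|f-\bar f_r(x)|^2\,dm\leq C_P\Psi(r)\,\Gamma(f)(B(x,Ar)).
\]
\item[(c)] \textbf{Cutoff Sobolev inequality} $\CS$: there is $\varphi\in\cF$ with
$0\leq\varphi\leq1$, equal to $1$ a.e.\ near the closure of $B(x,R)$ and to $0$ a.e.\
outside a closed subset of $B(x,R+r)$, such that, with $W:=B(x,R+r)\setminus B(x,R)$,
\[
\int_Xf^2\,d\Gamma(\varphi)\leq\frac18\int_W\varphi^2\,d\Gamma(f)
+\frac{C_S}{\Psi(r)}\int_Wf^2\,dm\qquad\text{for all }f\in\cF.
\]
\end{itemize}
\end{definition}

Under $\VD$ the two-sided heat kernel estimates with scale function $\Psi$ imply $\PI$
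and $\CS$; see \cite{AB,GHL} and \cite[Theorem 2.8]{KM}. This is how the theorem below
applies to \eqref{e:hke}. Heat kernels play no further role.

By $\VD$ and completeness, closed balls are compact. Hence $\PI$ extends to
$f\in\Floc$, and it shows that
\begin{equation}\label{e:const}
\text{a continuous $f\in\Floc$ with $\Gamma(f)=0$ is constant.}
\end{equation}

\subsection{Statement of the main result}

\begin{definition}
\begin{itemize}
\item[(a)] An \emph{$\varepsilon$-chain} from $x$ to $y$ is a sequence
$x=x_0,\dots,x_k=y$ with all $d(x_i,x_{i+1})<\varepsilon$. Its \emph{length} is
$\sum_id(x_i,x_{i+1})$, and $d_\varepsilon(x,y)$ is the infimum of these lengths. The
\textbf{chain condition} holds if there is $C_0\geq1$ with $d_\varepsilon\leq C_0d$
for every $\varepsilon>0$.
\item[(b)] Let $\cA$ be the set of continuous $f\in\Floc$ with $\Gamma(f)\leq m$. The
\textbf{intrinsic metric} is $\dint(x,y):=\sup_{f\in\cA}(f(x)-f(y))$.
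\item[(c)] A $\sigma$-finite Borel measure $\nu$ is \emph{energy-dominant} if
$\Gamma(f)\ll\nu$ for all $f\in\cF$. It is a \textbf{minimal energy-dominant measure}
\cite{Hin10} if moreover $\nu\ll\nu'$ for every energy-dominant $\nu'$.
\end{itemize}
\end{definition}

\begin{theorem}[{Kajino and Murugan \cite[Theorem 2.13]{KM}}]\label{t:main}
Assume that the MMD space $(X,d,m,\cE,\cF)$ satisfies $\VD$, $\PI$ and $\CS$.
\begin{itemize}
\item[\textup{(a)}] \textup{(Singularity)} Suppose that the chain condition holds and
\begin{equation}\label{e:sing}
\liminf_{\lambda\to\infty}\,\liminf_{r\downarrow0}
\frac{\lambda^2\Psi(r/\lambda)}{\Psi(r)}=0.
\end{equation}
Then $\Gamma(f)\perp m$ for every $f\in\cF$, and $\dint\equiv0$.
\item[\textup{(b)}] \textup{(Absolute continuity)} Suppose that
\begin{equation}\label{e:ac}
\limsup_{r\downarrow0}\frac{\Psi(r)}{r^2}>0.
\end{equation}
Then $m$ is a minimal energy-dominant measure and $\dint$ is a geodesic metric on $X$.
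There are $r_1,r_2\in(0,\diam X)$ and $C_1,C_2\geq1$ such that
\begin{align}
C_1^{-1}r^2&\leq\Psi(r)\leq C_1r^2&&\text{if }0<r<r_1,\label{e:r2}\\
C_2^{-1}d(x,y)&\leq\dint(x,y)\leq C_2d(x,y)
&&\text{if }d(x,y)\wedge\dint(x,y)<r_2.\label{e:bilip}
\end{align}
If the chain condition also holds, then \eqref{e:bilip} is valid with $r_2=\infty$ for
some $C_2$.
\end{itemize}
\end{theorem}

\subsection{Outline of the proof}

A function on a net of mesh $r$ can be interpolated by cutoff functions, with an energy
measure controlled by its oscillations (Lemma \ref{l:conv}). Letting $r\downarrow0$
gives Proposition \ref{p:key}, in which we are free to choose the radius $r/\lambda$
over which $f$ is averaged and the cutoff functions. Part (a) uses the first freedom,
with $\lambda$ large. Part (b) uses the second: Lemma \ref{l:conv} shows that Lipschitz
functions have bounded energy densities, so they can serve as cutoff functions.

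From now on $\VD$, $\PI$ and $\CS$ are in force.

\section{Discrete convolutions}\label{s:conv}

For each $r>0$ fix a maximal set $N_r\subset X$ of points at mutual distances at least
$r$. The balls $B(z,r)$, $z\in N_r$, cover $X$. We recall the usual consequences of
$\VD$. Bounded sets contain finitely many points of $N_r$. For $\kappa\geq1$, we have
$V(x,\kappa r)\leq C_\kappa V(y,r)$ whenever $d(x,y)\leq\kappa r$, and no point lies in
more than $C_\kappa$ of the balls $B(z,\kappa r)$, $z\in N_r$. Let $M$ denote this
overlap bound for $\kappa=2$. For every Borel measure $\mu$ and every $K\subset X$,
bounded overlap gives
\begin{equation}\label{e:sum}
\sum_{z\in N_r\cap K_{2r}}\mu(B(z,\kappa r))\leq C_\kappa\,\mu(K_{(\kappa+2)r}).
\end{equation}
If $K$ is compact and $\mu$ is a Radon measure, then $\mu(K_r)\to\mu(K)$ as
$r\downarrow0$.

We begin with two elementary lemmas.

\begin{lemma}\label{l:avg}
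Let $f\in\Floc$ and $\kappa\geq1$. If $B(y,s)\cup B(y',s')\subset B(x,R)$ and
$s,s'\geq R/\kappa$, then
\[
|\bar f_s(y)-\bar f_{s'}(y')|^2
\leq C_\kappa\Psi(R)\frac{\Gamma(f)(B(x,AR))}{V(x,R)}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality,
$|\bar f_s(y)-\bar f_R(x)|^2\leq V(y,s)^{-1}\int_{B(x,R)}|f-\bar f_R(x)|^2\,dm$, and
likewise for $(y',s')$. Apply $\VD$ and $\PI$.
\end{proof}

\begin{lemma}\label{l:lsc}
If $g_n\in\cF$, $g_n\to g$ in $L^2(X,m)$ and $\sup_n\cE(g_n)<\infty$, then $g\in\cF$
and $\Gamma(g)(S)\leq\liminf_n\Gamma(g_n)(S)$ for every Borel set $S$.
\end{lemma}

\begin{proof}
The sequence is bounded in the Hilbert space $\cF$ and its only possible weak limit
point is $g$, so it converges weakly to $g$. By (E1), $f\mapsto\Gamma(f)(S)^{1/2}$ is a
continuous seminorm on $\cF$, and so it is weakly lower semicontinuous.
\end{proof}

\begin{definition}
A \emph{cutoff system} is a family of functions $\psi_{z,r}\in\cF$, given for all small
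$r>0$ and all $z\in N_r$, such that
\begin{equation}\label{e:cut}
\one_{B(z,r)}\leq\psi_{z,r}\leq1,\qquad\supp\psi_{z,r}\subset B(z,2r),\qquad
\cE(\psi_{z,r})\leq C\,\frac{V(z,r)}{\Psi(r)}.
\end{equation}
\end{definition}

A cutoff system exists. Indeed, take $\varphi$ from $\CS$ with $x=z$ and $R=r$, and
modify it on a set of zero capacity so that the first two conditions hold everywhere.
By (E2), $\Gamma(\varphi)$ is carried by $B(z,2r)$. Testing $\CS$ with an
$f\in\cF\cap\Cc$ that equals $1$ on $B(z,2r)$ therefore gives
$\cE(\varphi)\leq C_SV(z,2r)/\Psi(r)$. This is our only use of $\CS$.

Given a cutoff system and a function $u\colon X\to\mathbb R$ with bounded support, we
define the \emph{discrete convolution} and the \emph{oscillation} of $u$ by
\[
T_ru:=\frac{\sum_{z\in N_r}u(z)\psi_{z,r}}{\sum_{z\in N_r}\psi_{z,r}},\qquad
\omega_r(u,z):=\sup_{y\in B(z,4r)}|u(y)-u(z)|.
\]
The value $T_ru(x)$ is a convex combination of values of $u$ on $B(x,2r)$. So if
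$f\in\Cc$ and $\lambda\geq1$, then $T_rf$ and $T_r\bar f_{r/\lambda}$ converge
uniformly to $f$ as $r\downarrow0$. Their supports stay in a fixed compact set, so they
also converge in $L^2(X,m)$.

\begin{lemma}\label{l:conv}
We have $T_ru\in\cF$ and
$\Gamma(T_ru)\leq M\sum_{z\in N_r}\omega_r(u,z)^2\,\Gamma(\psi_{z,r})$.
\end{lemma}

\begin{proof}
Write $g:=T_ru$, $\psi_z:=\psi_{z,r}$ and $\sigma:=\sum_z\psi_z\geq1$. On a bounded
open set $U$ only finitely many $\psi_z$ are involved, and $g$ is obtained by
substituting them into the function $(t_z)\mapsto\sum_zu(z)t_z/\sum_zt_z$. On
$\{\sum_zt_z>1/2\}$ this function agrees with a $C^1$ function vanishing at the origin,
so (E3) applies. Thus $g\in\Floc$, and $g\in\cF$ because it is bounded with compact
support. The partial derivative in $t_z$ takes the value $(u(z)-g)/\sigma$, and
$\Gamma(\psi_z,\cdot)$ is carried by $B(z,2r)$. Put
\[
a_z:=\one_{B(z,2r)}\frac{u(z)-g}{\sigma}.
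\]
By (E3), and by (E1) with $a=a_z\one_{B(w,2r)}$ and $b=a_w\one_{B(z,2r)}$, we have on
$U$
\[
d\Gamma(g)=\sum_{z,w}a_za_w\,d\Gamma(\psi_z,\psi_w)
\leq\sum_{z,w}\one_{B(w,2r)}\,a_z^2\,d\Gamma(\psi_z)
\leq M\sum_za_z^2\,d\Gamma(\psi_z).
\]
For $x\in B(z,2r)$, the value $g(x)$ is a convex combination of values of $u$ on
$B(z,4r)$. Hence $|a_z|\leq\omega_r(u,z)$.
\end{proof}

\begin{proposition}\label{p:key}
For every cutoff system, every $f\in\cF\cap\Cc$, every $\lambda\geq1$ and every Borel
set $S$,
\begin{equation}\label{e:key}
\Gamma(f)(S)\leq M\liminf_{r\downarrow0}
\sum_{z\in N_r}\omega_r(\bar f_{r/\lambda},z)^2\,\Gamma(\psi_{z,r})(S).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{l:avg}, applied in the ball $B(z,5r)$, gives
\[
\omega_r(\bar f_{r/\lambda},z)^2
\leq C_\lambda\Psi(r)\frac{\Gamma(f)(B(z,5Ar))}{V(z,r)}.
\]
By Lemma \ref{l:conv}, \eqref{e:cut} and bounded overlap,
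\begin{equation}\label{e:bdd}
\cE(T_r\bar f_{r/\lambda})\leq C_\lambda\sum_{z\in N_r}\Gamma(f)(B(z,5Ar))
\leq C_\lambda\cE(f).
\end{equation}
So Lemma \ref{l:lsc} applies to $T_r\bar f_{r/\lambda}\to f$ along every sequence
$r\downarrow0$. Bounding $\Gamma(T_r\bar f_{r/\lambda})(S)$ by Lemma \ref{l:conv}, we
obtain \eqref{e:key}.
\end{proof}

Although the constant in \eqref{e:bdd} depends on $\lambda$, the constant in
\eqref{e:key} does not.

\section{Singularity}\label{s:sing}

In this section we assume the chain condition. It bounds the number of steps in a chain
as well as its length.

\begin{lemma}\label{l:chain}
Let $d(z,y)<4r$, $\lambda\geq1$ and $s:=r/\lambda$. There are points
$z=y_0,\dots,y_n=y$ in $B(z,4C_0r)$ with $n\leq5C_0\lambda$ and $d(y_j,y_{j+1})<2s$ for
all $j$.
\end{lemma}

\begin{proof}
Take an $s$-chain from $z$ to $y$ of length $\ell<4C_0r$, and let
$n:=\lfloor\ell/s\rfloor+1$. Let $y_j$ be the first point of the chain at which the
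accumulated length is at least $js\wedge\ell$. It overshoots this value by less than
$s$, and the assertions follow.
\end{proof}

\begin{proposition}\label{p:sing}
Let $f\in\cF\cap\Cc$ and $L>0$, and let $K$ be a compact set such that
$\Gamma(f)|_K\leq Lm|_K$. Then for every $\lambda\geq1$,
\[
\Gamma(f)(K)\leq CL\,m(K)\,\liminf_{r\downarrow0}
\frac{\lambda^2\Psi(r/\lambda)}{\Psi(r)}.
\]
\end{proposition}

\begin{proof}
Let $\nu:=\Gamma(f)(\,\cdot\setminus K)$, so that
\[
\Gamma(f)\leq Lm+\nu\qquad\text{and}\qquad\nu(K)=0.
\]
Put $s:=r/\lambda$ and $\kappa:=4C_0+3A$. Given $z\in N_r$ and $y\in B(z,4r)$, take
$y_0,\dots,y_n$ from Lemma \ref{l:chain}. By Lemma \ref{l:avg} in the ball $B(y_j,3s)$,
and then by $\VD$,
\[
|\bar f_s(y_j)-\bar f_s(y_{j+1})|^2
\leq C\Psi(s)\frac{\Gamma(f)(B(y_j,3As))}{V(y_j,3s)}
\leq C\Psi(s)\Bigl(L+C_\lambda\frac{\nu(B(z,\kappa r))}{V(z,r)}\Bigr).
\]
There are at most $5C_0\lambda$ such increments, so
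\[
\omega_r(\bar f_s,z)^2\leq C\lambda^2\Psi(s)
\Bigl(L+C_\lambda\frac{\nu(B(z,\kappa r))}{V(z,r)}\Bigr).
\]
Now $\Gamma(\psi_{z,r})(K)$ vanishes unless $z\in K_{2r}$, and it is at most
$CV(z,r)/\Psi(r)$. Hence \eqref{e:key} and \eqref{e:sum} give
\[
\Gamma(f)(K)\leq C\liminf_{r\downarrow0}\frac{\lambda^2\Psi(r/\lambda)}{\Psi(r)}
\Bigl(L\,m(K_{3r})+C_\lambda\,\nu(K_{(\kappa+2)r})\Bigr).
\]
Since $K$ is compact, the last factor tends to $L\,m(K)+C_\lambda\nu(K)=L\,m(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}-(a)}]
Let $f\in\cF\cap\Cc$. By the Lebesgue decomposition there are an $m$-null Borel set $Z$
and a finite Borel function $\theta$ such that $d\Gamma(f)=\theta\,dm$ on
$X\setminus Z$. Proposition \ref{p:sing} and \eqref{e:sing} show that $\Gamma(f)(K)=0$
for every $L$ and every compact $K\subset\{\theta\leq L\}\setminus Z$. By inner
regularity, $\Gamma(f)(X\setminus Z)=0$.

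For general $f\in\cF$, choose $f_n\in\cF\cap\Cc$ converging to $f$ in $\cF$, and let
$Z$ be the union of the corresponding null sets. Then $\Gamma(f)(X\setminus Z)=0$ by
Lemma \ref{l:lsc}, so $\Gamma(f)\perp m$.

If $f\in\cA$, then on each ball $\Gamma(f)$ is both singular with respect to $m$ and
dominated by $m$. Thus $\Gamma(f)=0$, and $f$ is constant by \eqref{e:const}. Hence
$\dint\equiv0$.
\end{proof}

\begin{remark}
The argument also proves \cite[Theorem 3.11]{KM}, where the Poincar\'e and cutoff
Sobolev inequalities hold with different scale functions $\Psi_1$ and $\Psi_2$, and
\eqref{e:sing} is assumed for the ratio $\lambda^2\Psi_1(r/\lambda)/\Psi_2(r)$. The
bound \eqref{e:bdd} then acquires the factor
$\Psi_1(r)/\Psi_2(r)\leq C_\lambda\Psi_1(r/\lambda)/\Psi_2(r)$. This is bounded along a
sequence $r\downarrow0$ on which the ratio tends to a finite lower limit, and one
argues along that sequence.
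\end{remark}

\section{Absolute continuity}\label{s:ac}

We now drop the chain condition and assume \eqref{e:ac}, which says that
\[
\gamma:=\liminf_{r\downarrow0}\frac{r^2}{\Psi(r)}<\infty.
\]

\begin{lemma}\label{l:lip}
Every Lipschitz function $u$ with compact support belongs to $\cF$ and satisfies
$\Gamma(u)\leq C\gamma\Lip(u)^2\,m$. Moreover, $\gamma>0$.
\end{lemma}

\begin{proof}
We have $\omega_r(u,z)\leq4r\Lip(u)$. So by Lemma \ref{l:conv}, \eqref{e:cut} and
\eqref{e:sum}, for every compact set $K$,
\[
\Gamma(T_ru)(K)\leq C\Lip(u)^2\frac{r^2}{\Psi(r)}\,m(K_{3r}).
\]
Let $r\downarrow0$ along a sequence with $r^2/\Psi(r)\to\gamma$. Choosing $K$ to
contain the supports of all the $T_ru$, we see that $\cE(T_ru)$ stays bounded. Lemma
\ref{l:lsc} then gives $u\in\cF$ and $\Gamma(u)(K)\leq C\gamma\Lip(u)^2m(K)$ for every
compact $K$. Inner regularity extends this to Borel sets.

Since $X$ has two distinct points $x,y$, it carries the non-constant function
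$u=(d(x,y)-d(x,\cdot))^+$. By \eqref{e:const}, $\Gamma(u)\neq0$, so $\gamma>0$.
\end{proof}

Fix $r_1\in(0,\frac12\diam X)$. From here on $C$ may depend on $\Psi$ and $r_1$. Since
$\gamma>0$ and $\Psi$ is continuous,
\begin{equation}\label{e:upper}
\Psi(r)\leq Cr^2\qquad\text{for }0<r<r_1.
\end{equation}
The next lemma yields both the reverse inequality and the minimality of $m$.

\begin{lemma}\label{l:lower}
Let $S$ be a Borel set with $\Gamma(f)(S)=0$ for all $f\in\cF$. Then for $x\in X$ and
$0<r<r_1$,
\begin{equation}\label{e:lower}
r^2V(x,r)\leq C\Psi(r)\,m(B(x,2r)\setminus S).
\end{equation}
\end{lemma}

\begin{proof}
There is a point $y$ with $r/2\leq d(x,y)<r$. Otherwise
$\one_{B(x,r)}=(2-2d(x,\cdot)/r)^+\wedge1$ would be Lipschitz and locally constant. It
would then lie in $\cF$ and have zero energy, which contradicts \eqref{e:const} because
$B(x,r)\neq X$.

Let $u:=(r-d(x,\cdot))^+$. Then $u\geq7r/8$ on $B(x,r/8)$ and $u\leq5r/8$ on
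$B(y,r/8)$. Lemma \ref{l:avg} in the ball $B(x,2r)$ gives
$r^2V(x,r)\leq C\Psi(r)\cE(u)$. Finally, $\Gamma(u)$ is carried by
$B(x,2r)\setminus S$, and $\Gamma(u)\leq Cm$ by Lemma \ref{l:lip}. So
$\cE(u)\leq Cm(B(x,2r)\setminus S)$.
\end{proof}

\begin{proposition}\label{p:null}
A Borel set $S$ satisfies $m(S)=0$ if and only if $\Gamma(f)(S)=0$ for all $f\in\cF$.
\end{proposition}

\begin{proof}
Let $m(S)=0$, and put $\psi_{z,r}:=(3-2d(z,\cdot)/r)^+\wedge1$. By Lemma \ref{l:lip},
$\Gamma(\psi_{z,r})\leq Cr^{-2}m$. Together with (E2), $\VD$ and \eqref{e:upper}, this
shows that these functions form a cutoff system. For this system every term on the
right of \eqref{e:key} is zero. Hence $\Gamma(f)(S)=0$ for $f\in\cF\cap\Cc$, and then
for all $f\in\cF$ by density and Lemma \ref{l:lsc}.

Conversely, suppose that all energy measures vanish on $S$, and let $K\subset S$ be
compact. By \eqref{e:lower} for $K$, \eqref{e:upper} and \eqref{e:sum},
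\[
m(K)\leq\sum_{z\in N_r\cap K_{2r}}V(z,r)
\leq C\sum_{z\in N_r\cap K_{2r}}m(B(z,2r)\setminus K)
\leq Cm(K_{4r}\setminus K).
\]
The right side tends to $0$ as $r\downarrow0$. By inner regularity, $m(S)=0$.
\end{proof}

It remains to describe the intrinsic metric. By (E2) and (E4), the class $\cA$ contains
the constants and is stable under adding constants, changing sign, and taking finite
maxima and minima.

\begin{proposition}\label{p:metric}
There is $c\in(0,1]$ such that
\begin{equation}\label{e:dint}
c\,d(x,y)\leq\dint(x,y)\leq C\,\Psi(d(x,y))^{1/2}\qquad\text{for all }x,y\in X.
\end{equation}
Moreover, $\dint$ is a geodesic metric.
\end{proposition}

\begin{proof}
On $B(x,R)$ we have $d(x,\cdot)=R-(R-d(x,\cdot))^+$. So Lemma \ref{l:lip} gives
$c\in(0,1]$ with $c\,d(x,\cdot)\in\cA$ for all $x$, which proves the lower bound. For
the upper bound let $f\in\cA$ and $r:=d(x,y)>0$. By Lemma \ref{l:avg}, $\VD$ and
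\eqref{e:psi},
\[
|\bar f_r(x)-\bar f_r(y)|\leq C\Psi(r)^{1/2},\qquad
|\bar f_{2^{-k}r}(p)-\bar f_{2^{-k-1}r}(p)|\leq C2^{-k\beta_0/2}\Psi(r)^{1/2}
\]
for $p\in\{x,y\}$ and $k\geq0$. Summing over $k$ and using the continuity of $f$, we
get $|f(x)-f(y)|\leq C\Psi(r)^{1/2}$.

Symmetry and the triangle inequality for $\dint$ are clear from its definition, so by
\eqref{e:dint} it is a complete metric. A complete metric space in which any two points
have a midpoint is geodesic \cite[Theorem 2.4.16]{BBI}. Suppose then that $x\neq y$
have no midpoint, and put $a:=\dint(x,y)/2$. Every $p\in X$ satisfies $\dint(x,p)>a$ or
$\dint(y,p)>a$. Hence $X$ is covered by the open sets $\{f>a\}$, where $f$ ranges over
the elements of $\cA$ that vanish at $x$ or at $y$. The set given by $f=c\,d(x,\cdot)$
has compact complement, so finitely many of these sets cover $X$. Taking maxima, we find
$f,g\in\cA$ with
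\[
f(x)=g(y)=0,\qquad f\geq c\,d(x,\cdot),\qquad f\vee g>a\ \text{ on }X.
\]
The function $f\vee g$ is continuous with compact sublevel sets, so $f\vee g>b$ on $X$
for some $b>a$. Let $h:=g\wedge b-f\wedge b$. On each of the open sets $\{f>b\}$ and
$\{g>b\}$, which cover $X$, one of the two terms of $h$ is constant. Thus $h\in\cA$.
But $h(x)=b$ and $h(y)=-b$, so $2b\leq\dint(x,y)=2a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}-(b)}]
By Proposition \ref{p:null}, $m$ is energy-dominant and vanishes on the null sets of
every energy-dominant measure, so it is minimal. The bounds \eqref{e:r2} are
\eqref{e:upper} and the case $S=\emptyset$ of \eqref{e:lower}, combined with $\VD$.

By Proposition \ref{p:metric} and \eqref{e:upper}, $\dint$ is a geodesic metric with
$\dint\geq c\,d$ everywhere, and $\dint(x,y)\leq Cd(x,y)$ whenever $d(x,y)<r_1$. This
gives \eqref{e:bilip} with $r_2:=cr_1$. Summing the upper bound along $r_1$-chains
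gives $\dint\leq Cd_{r_1}$. Under the chain condition, $\dint\leq CC_0\,d$ therefore
holds on all of $X\times X$.
\end{proof}

\end{document}
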